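\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\T}{\mathbb{T}}
\newcommand*{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Characteristic polynomials of compact groups at microscopic scale:\\ a converse to Katz--Sarnak universality}
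\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_n$ be arbitrary closed subgroups of $U(n)$, possibly finite, disconnected or reducible. We prove that if the eigenvalues of a Haar element of $G_n$ have Montgomery's pair correlation in the limit, then, up to $o(n)$ dimensions, a typical element cyclically permutes blocks on which $G_n$ has a factor acting as $SU(d)$, $SO(d)$ or $USp(d)$, with $d\to\infty$. Hence the pair correlation alone forces the eigenvalues to converge to the sine process, and the characteristic polynomial to converge to the entire function of Chhaibi, Najnudel and Nikeghbali \cite{CNN}. This is a converse to the universality theorem of Katz and Sarnak. The central step shows that Galois-invariant configurations of roots of unity cannot imitate the sine kernel. The obstruction is the existence of a non-trivial zero of the Riemann zeta function.
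\end{abstract}

\section{Introduction}

\subsection{Microscopic limits on subgroups of the unitary group}

At the scale of their mean spacing, the eigenvalues of a large Haar unitary matrix are close to a sine process, whose pair correlation is the one conjectured by Montgomery \cite{Mon} for the zeros of the Riemann zeta function. Katz and Sarnak \cite{KS} obtain the same local statistics for the orthogonal and symplectic groups. They deduce that these statistics govern the families of $L$-functions over large finite fields whose monodromy group is classical. Chhaibi, Najnudel and Nikeghbali \cite{CNN} lift the convergence to the characteristic polynomial on $U(n)$, and Chhaibi, Hovhannisyan, Najnudel, Nikeghbali and Rodgers \cite{CHNNR} find the same limiting function on the other classical groups.

Other subgroups of $U(n)$ behave differently. For the symmetric group $\mathfrak S_n$ and the wreath product $S^1\wr\mathfrak S_n$, Najnudel and Nikeghbali \cite{NN} find point processes made of arithmetic progressions, and Bahier \cite{Bah} finds another limiting entire function. For tensor products of two large unitary matrices, Tkocz, Smaczy\'nski, Ku\'s, Zeitouni and \.Zyczkowski \cite{TSKZZ} find Poisson statistics.

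Each of these works treats given groups, which leaves the question of \emph{which} groups lie in the universality class of $U(n)$. The closest earlier results we know are macroscopic: Larsen's alternative, and its refinement by Guralnick and Tiep \cite{GT} based on the classification of finite simple groups, recognize the classical groups from the exact values of a few moments of $\tr g$. Local statistics do not determine these moments, since they are carried by $\tr g^k$ for $k$ of order $n$.

Here we treat the question on the microscopic scale:
\begin{itemize}
\item We allow all closed subgroups of $U(n)$, and we make no use of finite simple groups.
\item We assume only the convergence of the pair correlation, and we deduce from it the structure of the group, then the limit of the characteristic polynomial.
\item We show that the failure of universality for permutation matrices has an arithmetic cause, shared by all finite groups and all products of cyclotomic polynomials.
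\end{itemize}

\subsubsection*{Notations}

The integer $n$ tends to infinity along an arbitrary infinite set, and is often omitted from the notation. The letters $C,c$ denote positive absolute constants. We put $\T=\R/\Z$ and
\[e(x)=\mathrm e^{2i\pi x},\qquad \sinc x=\frac{\sin \pi x}{\pi x},\qquad \Lambda_t(x)=\Big(1-\frac{|x|}{t}\Big)_+ ,\qquad \widehat f(\omega)=\int_\R f(x)e(-\omega x)\dd x.\]
Multisets are identified with counting measures. For a finite measure $\nu$ on $\T$ we put $\widehat\nu(k)=\int e(k\theta)\dd\nu(\theta)$. The \textbf{unfolding} of $\nu$ is the measure $\widetilde\nu$ on $\R$ given by
\begin{equation}\label{eq:unfold}
\widetilde\nu(f)=\frac1n\int_\T\sum_{v\in\Z}f(n(\theta+v))\dd\nu(\theta)=\frac1{n^2}\sum_{k\in\Z}\widehat f(k/n)\,\widehat\nu(k),
\end{equation}
where the second equality (Poisson summation) holds when $f$ and $\widehat f$ are continuous with quadratic decay. The arrow $\Longrightarrow$ stands for convergence in law of entire functions, for locally uniform convergence. The identity component of a group $G$ is $G^0$. A \textbf{factor} of $G$ is a closed connected normal subgroup of $G^0$ with simple Lie algebra.

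\subsection{Main results and outline of the paper}

Let $G_n\subset U(n)$ be a closed subgroup, $g$ a Haar element of $G_n$, and $e(\theta_1),\dots,e(\theta_n)$ its eigenvalues. The \textbf{pair correlation} $R_n$ is the unfolding of $\E\sum_{i\ne j}\delta_{\theta_i-\theta_j}$. For $\alpha$ uniform on $\T$ and independent of $g$, we set
\[\xi_n(z)=\frac{\det(e(\alpha+z/n)I-g)}{\det(e(\alpha)I-g)},\qquad \mathcal X_n=\sum_{j=1}^n\sum_{v\in\Z}\delta_{n(\theta_j-\alpha+v)} .\]
The limiting function of \cite{CNN} is $\xi_\infty(z)=\mathrm e^{i\pi z}\lim_{B\to\infty}\prod_{|y|\le B}(1-z/y)$, where $y$ runs over the sine process.

\begin{definition}
A subspace $W\subset\C^n$ of dimension $d\ge9$ is a \textbf{classical block} of $G\subset U(n)$ if some factor $H$ of $G$ acts on $W$ as $SU(d)$, $SO(d)$ or $USp(d)$, and this representation of $H$ occurs only once in $\C^n$. The translates $gW$, $g\in G$, are then equal or orthogonal. We denote by $L_W(g)$ the least $L\ge1$ such that $g^LW=W$.

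The sequence $(G_n)$ is \textbf{asymptotically classical} if, for $n$ large, there are classical blocks $W_n$ such that $\dim W_n\to\infty$ and $L_{W_n}(g)\dim W_n/n\to1$ in probability.
\end{definition}

\begin{example}
For connected groups $L_W=1$, so the condition asks for one classical block of dimension $n-o(n)$. The groups $U(d)\wr\Z/p\Z$ with $p$ prime are asymptotically classical when $d,p\to\infty$, however slowly $d$ grows.
\end{example}

Our main result is the implication (i)$\Rightarrow$(ii) in the next statement.

\begin{theorem}\label{thm:main}
Consider the following properties.
\begin{enumerate}[label=(\roman*)]
\item Montgomery's law holds: $R_n\to(1-\sinc^2x)\dd x$ vaguely.
\item The sequence $(G_n)$ is asymptotically classical.
\item $\xi_n\Longrightarrow\xi_\infty$.
\item $\mathcal X_n$ converges in law to the sine process.
\end{enumerate}
Then (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). If the variables $\mathcal X_n([0,1])^2$ are uniformly integrable, the four properties are equivalent.
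\end{theorem}

\begin{remark}
Some integrability is needed to return to (i): the groups $U(n-k)\times\{I_k\}$ with $k=\lfloor\sqrt n\rfloor$ satisfy (ii) but not (i). We do not know whether (iv) implies (ii) without it. For primitive groups, (i) and (ii) are equivalent with no further hypothesis (Corollary~\ref{cor:prim}).
\end{remark}

The implication (i)$\Rightarrow$(ii) comes from a dichotomy which holds for every limiting density with level repulsion.

\begin{theorem}\label{thm:dich}
Assume that
\begin{equation}\tag{H}\label{H}
R_n\to r(x)\dd x\ \text{ vaguely},\qquad r(x)\to0\ \text{ as }x\to0,
\end{equation}
and set $F(t)=\int_\R\Lambda_t(x)(r(x)-1)\dd x$. Then either $(G_n)$ is asymptotically classical, or
\begin{equation}\label{eq:zeros}
\int_0^\infty F(t)\,t^{-\rho-1}\dd t=0\qquad\text{whenever }\zeta(\rho)=0\text{ and }0<\re\rho<1,
\end{equation}
the integral being absolutely convergent.
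\end{theorem}

Section~\ref{sec:gen} describes the spectrum of $g$ according to the way $g$ permutes the factors. It uses an observation of Rains \cite{Rai}: Weyl's density is a trigonometric polynomial, so it has no effect on high frequencies. Section~\ref{sec:proof} proves the two theorems. The appearance of $\zeta$ there is an instance of M\"untz's formula \cite[\S2.11]{Tit}; the Farey sequence, whose correlations are studied in \cite{BZ}, is a basic example of the configurations involved. The delicate point is to pass to the limit, and for this we use the sign of $\zeta$ on $(0,1)$. Section~\ref{sec:cons} gives consequences, in particular for $L$-functions. Section~\ref{sec:more} goes beyond Haar measure and covers the models of \cite{Bah}.

\section{Generating the spectrum}\label{sec:gen}

In this section $g$ is a Haar element of a closed subgroup $G\subset U(n)$. For a factor $H$, let $d(H)\ge2$ be the least dimension of a non-trivial representation of its Lie algebra. An irreducible representation of a product of factors is a tensor product. If exactly $H_1,\dots,H_k$ act non-trivially on it, its dimension is therefore at least $\prod d(H_i)\ge\sum d(H_i)$. Every factor acts non-trivially on $\C^n$, whence
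\begin{equation}\label{eq:sumd}
\sum_Hd(H)\le n .
\end{equation}
Conjugation by $g$ permutes the factors. For a cycle $O$ of this permutation, let $\ell_O$ be its length and $d_O$ the value of $d(H)$ on it. We set
\[\kappa(g)=\max_O\ell_Od_O,\]
with $\kappa(g)=0$ if there is no factor. This number only depends on the connected component of $g$.

\subsection{The spectrum on a connected component}

Every component contains an element $x$ of finite order, since torsion elements are dense in the closure of any cyclic subgroup. Let $T$ be a maximal torus of the centralizer of $x$ in $G^0$, and let $\mathfrak t\subset\mathfrak g$ be the Lie algebras of $T$ and $G$. Weyl's integration formula for disconnected groups (\cite[\S2.2]{Wen}, \cite[\S3]{Yu}) states that a uniform element of $xG^0$ is distributed, up to conjugation by $G^0$, as $xt$, where $t\in T$ has density proportional to
\begin{equation}\label{eq:weyl}
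\big|\det\big(1-\Ad(xt)\mid\mathfrak g/\mathfrak t\big)\big| .
\end{equation}
The algebra $\mathfrak g$ is the sum of its centre and of the $\Ad(x)$-stable ideals $\mathfrak g_O$ attached to the cycles. Accordingly $T=T_0\prod_OT_O$ and \eqref{eq:weyl} factorizes. We may thus take $t=t_0\prod_Ot_O$ with independent terms, where $t_0$ is uniform on $T_0$ and $t_O$ has density proportional to the determinant on $\mathfrak g_O/\mathfrak t_O$. Diagonalizing $x$ and $T$ together, we realize the eigenangles as
\begin{equation}\label{eq:angles}
\theta_i=\beta_i+\lambda_i(t_0)+\sum_O\lambda_i(t_O),
\end{equation}
where $\beta_i\in\Q/\Z$ and the $\lambda_i:T\to\T$ are continuous homomorphisms.

\begin{lem}\label{lem:char}
Let $\chi:T_O\to\T$ be a non-trivial continuous homomorphism. Then $\chi(t_O)$ has a density which is a trigonometric polynomial of degree at most $C\ell_Od_O$. Moreover, on a set of measure at least $3/4$, this density is bounded below by a positive number depending only on $d_O$.
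\end{lem}

\begin{proof}
Write $\ell=\ell_O$ and $d=d_O$. Let $\mathfrak h$ be the Lie algebra of one factor of $O$, and $\tau=\Ad(x^\ell)|_{\mathfrak h}$. The map $\iota(Y)=\sum_{0\le i<\ell}\Ad(x^i)Y$ identifies the fixed algebra $\mathfrak h^\tau$ with the centralizer of $x$ in $\mathfrak g_O$. Hence $\mathfrak t_O=\iota(\mathfrak a)$ for a Cartan subalgebra $\mathfrak a$ of $\mathfrak h^\tau$.

The centralizer $\mathfrak c$ of $\mathfrak a$ in $\mathfrak h$ is a Cartan subalgebra of $\mathfrak h$ \cite[Lemma 8.1]{Kac}. So $\mathfrak a=\mathfrak c^\tau$ contains a regular element, $\tau$ preserves a Weyl chamber, and $\tau^6=1$ on $\mathfrak c$. We normalize weights so that $\exp Y$ acts by $e(\nu(Y))$ on a vector of weight $\nu$. Then each coroot $\beta^\vee\in\mathfrak c$ satisfies $\exp\beta^\vee=1$. The vectors $Y_\beta=\sum_{0\le i<6}\tau^i\beta^\vee$ span $\mathfrak a$, and $\exp\iota(Y_\beta)=1$. Viewing $\chi$ as a linear form on $\mathfrak a$, we can choose $\beta$ such that $\chi(Y_\beta)$ is a non-zero integer.

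Let $\mathfrak h_\nu$ be the weight spaces of $\mathfrak a$ in $\mathfrak h\otimes\C$. Since $\Ad(x)$ permutes the $\ell$ ideals cyclically, the density of $t_O=\exp\iota(Y)$ is proportional to
\[\prod_{\nu\ne0}\det\big(1-e(\ell\nu(Y))\tau\mid\mathfrak h_\nu\big).\]
Here the weight $0$ only contributes a constant, and no absolute value is needed because $\nu$ and $-\nu$ give conjugate terms. This product is a combination of functions $e(\ell\phi(Y))$, where $\phi$ is the restriction of a sum of distinct roots of $\mathfrak h$. In an irreducible root system of rank at most $d$, a given root is orthogonal to all but $O(d)$ roots. Hence $\phi(Y_\beta)$ is an integer of modulus at most $Cd$.

The $k$-th Fourier coefficient of $\chi(t_O)$ vanishes unless $k\chi=-\ell\phi$ for such a $\phi$. In that case $k\chi(Y_\beta)/\ell$ is an integer of modulus at most $Cd$. If $k_0\le\ell$ is the reduced denominator of $\chi(Y_\beta)/\ell$, the density is therefore $\theta\mapsto P(k_0\theta)$, where $P$ is a non-negative trigonometric polynomial of mean $1$ and degree at most $Cd$. For fixed $d$ these polynomials form a compact set and each has finitely many zeros, which gives the last claim.
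\end{proof}

\begin{definition}
A positive measure on $\T$ is \textbf{cyclotomic} if it has finite support in $\Q/\Z$, gives equal masses to points of equal order, and has non-negative Fourier coefficients.
\end{definition}

\begin{prop}\label{prop:split}
Conditionally on the component of $g$, the mean of $\sum_{i,j}\delta_{\theta_i-\theta_j}$ is the sum of an atomic measure and of a measure whose density is a trigonometric polynomial of degree at most $C\kappa(g)$. The atomic part of the unconditional mean $\E\sum_{i,j}\delta_{\theta_i-\theta_j}$ is cyclotomic.
\end{prop}

\begin{proof}
If $\lambda_i\ne\lambda_j$, their difference is non-trivial on $T_0$ or on some $T_O$. By independence and Lemma~\ref{lem:char}, $\theta_i-\theta_j$ then has a density of the required form. The other pairs give the atomic part $\sum_{\lambda_i=\lambda_j}\delta_{\beta_i-\beta_j}$, whose Fourier coefficients are $\sum_\lambda|\sum_{\lambda_i=\lambda}e(k\beta_i)|^2\ge0$.

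Choose one $x$ in each component, and let $Q$ be a common multiple of their orders and of $|G/G^0|$. If $u$ is prime to $Q$, then $x^u$ and $x$ have the same centralizer, so \eqref{eq:angles} holds on $x^uG^0$ with $\beta_i$ replaced by $u\beta_i$ and with the same $\lambda_i$. The $u$-th power map permutes the components. Thus the averaged atomic part, which is carried by $Q^{-1}\Z/\Z$, is invariant under all units modulo $Q$. These act transitively on the points of a given order.
\end{proof}

\subsection{The spectrum attached to large factors}

We call \textbf{classical matrix} of size $d$ a random matrix $U$ which is uniform on $SU(d)$, $SO(d)$, $O^-(d)=O(d)\setminus SO(d)$ or $USp(d)$, or which equals $\overline KK$ with $K$ uniform on $SU(d)$. In some cases one or two eigenvalues are forced to equal $\pm1$. We call the other $d'\in[d-2,d]$ eigenvalues \textbf{free}, and we let $p_j$ be the sum of their $j$-th powers.

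\begin{lem}\label{lem:classical}
For $j\ne0$ we have $|\E p_j|\le\mathbf 1_{|j|\le d}$ and $\E|p_j|^2=\min(|j|,d)+O(1)$. In the case of $SU(d)$, $\E p_j^2=0$ unless $d$ divides $2j$. Finally, for $\alpha$ uniform and independent of $U$,
\begin{equation}\label{eq:xiU}
\xi^U(z):=\prod_{w\text{ free}}\frac{e(\alpha+z/d')-w}{e(\alpha)-w}\ \underset{d\to\infty}{\Longrightarrow}\ \xi_\infty(z).
\end{equation}
\end{lem}

\begin{proof}
For $SU(d)$, the matrix $e(-\alpha)U$ is Haar on $U(d)$, which gives $\E|p_j|^2=\min(|j|,d)$. For $j>0$, $p_j$ is the alternating sum of the hook characters, and the only hook which is trivial on $SU(d)$ is $(1^d)$. This gives the mean. Invariance under the centre gives the claim on $\E p_j^2$.

For $SO(d)$, $O^-(d)$ and $USp(d)$, the free angles are $\pm\vartheta_i$, where the $\vartheta_i\in[0,1/2]$ are determinantal with kernel $s_M(x-y)\pm s_M(x+y)$, with $s_M(x)=\sin(\pi Mx)/\sin(\pi x)$ and $|M-d|\le1$ \cite[Ch.~5]{KS}. The same is true of $\overline KK$, with $M=d$. To see this, apply \eqref{eq:weyl} to $SU(d)\rtimes\{1,x\}$, where $x$ is complex conjugation, so that $(xK)^2=\overline KK$. The torus $T$ is maximal in $SO(d)$, and $\Ad(x)$ is $+1$ on antisymmetric and $-1$ on symmetric matrices. The free angles of $(xt)^2=t^2$ then have density proportional to $\prod_{i<k}(\cos2\pi\vartheta_i-\cos2\pi\vartheta_k)^2$, multiplied by $\prod_i\cos^2\pi\vartheta_i$ for even $d$ and by $\prod_i\sin^22\pi\vartheta_i$ for odd $d$. This is Weyl's density for $O^-(d+1)$.

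The one-point density $M\pm s_M(2x)$ gives the bound on $\E p_j$. The kernel is the projection $\Pi$ on cosines (or sines) of frequency at most $(M-1)/2$. The variance of $p_j$ is the squared Hilbert--Schmidt norm of $(1-\Pi)\,2\cos(2\pi jx)\,\Pi$. Multiplication by $2\cos(2\pi jx)$ shifts frequencies by $\pm j$, so this variance is $\min(|j|,M)+O(1)$.

For \eqref{eq:xiU} we use the following case of \cite[Theorem 1.2]{CHNNR}. If periodic point processes converge in law to the sine process, and the number of points in each interval $I$ has mean $|I|$ and variance $O(|I|)$ uniformly, then $\mathrm e^{i\pi z}\lim_B\prod_{|y|\le B}(1-z/y)\Longrightarrow\xi_\infty$. By Euler's sine product, $\xi^U$ is this product over its zeros. These zeros form a stationary process of intensity $1$. It converges to the sine process, as the rescaled kernels do for each $\alpha\notin\{0,1/2\}$, and as the one of $U(d)$ does. The variance is $d'^{-2}\sum_{j\ne0}|\widehat{\mathbf 1_I}(j/d')|^2\,\E|p_j|^2=O(|I|)$.
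\end{proof}

The \textbf{strand} built on $U$, with period $L\ge1$ and phase $b\in S^1$, is the multiset $X$ of angles $\theta\in\T$ such that $e(L\theta)/b$ is a free eigenvalue of $U$. It has $Ld'$ points, and
\begin{equation}\label{eq:strand}
\widehat X(Lj)=Lb^jp_j,\qquad \widehat X(k)=0\ \text{ if }L\nmid k .
\end{equation}

\begin{prop}\label{prop:strands}
Let $\varepsilon>0$. Let $H_1,\dots,H_m$ be the $G$-conjugates of a factor, and assume that $d=d(H_1)$ is large enough in terms of $\varepsilon$ and that $md\ge\varepsilon n$. Write $g=xh$, where $x$ is distributed as $g$ and $h$ is an independent Haar element of $N=H_1\cdots H_m$.

Conditionally on $x$, the eigenangles of $g$ are the union of a deterministic multiset $Y_0$ and of independent multisets $Y_O$, one for each cycle $O$ of $x$ on $\{H_1,\dots,H_m\}$, such that:
\begin{enumerate}[label=(\alph*)]
\item $Y_O$ is a union of at least one and at most $1/\varepsilon$ strands, with deterministic phases and a common period $L\in\{\ell_O,2\ell_O\}$. They are built on one classical matrix $U$ of size $d$ or, when $U$ is uniform on $SU(d)$, on $U$ and $\overline U$.
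\item If $Y_O$ is a single strand, then $g$ cyclically permutes $L$ classical blocks of dimension $d$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\pi$ be an irreducible constituent of $\C^n$ under $N$, on which $k\ge1$ factors act non-trivially. It has at least $m/k$ distinct $G$-conjugates, all occurring in $\C^n$. Hence $d^k\le\dim\pi\le kd/\varepsilon$, which forces $k=1$. For large $d$ the factors are of classical type, and their non-trivial irreducible representations, other than the standard one and its dual, have dimension at least $d^2/4$. So $\pi$ is the standard representation of one $H_i$, or its dual. By conjugacy, each $H_i$ acts non-trivially on at most $n/m\le d/\varepsilon$ dimensions.

On the vectors fixed by $N$, $g$ acts as $x$. The other isotypic components $V_\pi=\pi\otimes M_\pi$ are permuted by $g$ as they are by $x$. On the sum of a cycle of length $L$, the eigenvalues of $g$ are all the $L$-th roots of those of $g^L|_{V_\pi}$. Fix a factor $H$ in each cycle $O$, and put $\ell=\ell_O$. Write $h$ as a product of independent Haar elements of the $H_i$. Then $g^\ell$ is the product of $x^\ell$, of a Haar element $h_O$ of $H$, and of elements of the other factors. The $h_O$ are independent. Let $\pi$ be a constituent attached to $H$.

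If $x^\ell$ preserves $V_\pi$, then $L=\ell$, and $x^\ell$ acts on $V_\pi$ as $A\otimes B$ with $A,B$ unitary and $A$ normalizing $\pi(H)$. The normalizers of the three classical groups in $U(d)$ are $S^1\cdot SU(d)$, $S^1\cdot O(d)$ and $S^1\cdot USp(d)$. Moving a scalar into $B$, we get $g^L|_{V_\pi}=U\otimes B$ with $U=A\pi(h_O)$ classical. If $\overline\pi\not\simeq\pi$ also occurs, it gives $\overline U\otimes B'$.

Otherwise $\pi(H)=SU(d)$, the element $x^\ell$ exchanges $V_\pi$ and $V_{\overline\pi}$, and $L=2\ell$. There is $A\in SU(d)$ with $\pi(x^{-\ell}yx^\ell)=A\overline{\pi(y)}A^{-1}$ for $y\in H$. Then $x^{2\ell}$ acts on $V_\pi$ as $(A\overline A)^{-1}\otimes B$, and $g^L|_{V_\pi}=\overline KK\otimes B$ with $K=A^{-1}\pi(h_O)$.

In both cases each eigenvalue of $B$ (or $B'$) gives a strand, and we put the roots coming from forced eigenvalues in $Y_0$. This proves (a). If there is a single strand, then $\dim M_\pi=1$, which proves (b).
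\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

In the first four subsections we assume \eqref{H}. Let $D_n$ be the unfolding of $\E\sum_{i,j}\delta_{\theta_i-\theta_j}$, diagonal included, so that $D_n\to\delta_0+r(x)\dd x$. Since $\widehat\Lambda_t\ge0$, keeping the term $k=0$ in \eqref{eq:unfold} gives $D_n(\Lambda_t)\ge t$. Hence
\begin{equation}\label{eq:Flow}
F(t)\ge-1 .
\end{equation}

\subsection{Counting close pairs}

\begin{lem}\label{lem:boxes}
The numbers $D_n([y,y+1])$ are bounded uniformly in $n$ and $y$. If $E_n$ are events of probability $o(1)$, their contribution to $D_n$ tends vaguely to $0$.
\end{lem}

\begin{proof}
Let $0<\eta\le1$ and $n\ge2$. Cut $\T$ into $\lceil n/\eta\rceil$ equal arcs, containing $N_1,N_2,\dots$ eigenangles. If $\theta_i-\theta_j$ lies in a given arc of length $\eta/n$, the difference between the indices of the arcs of $\theta_i$ and $\theta_j$ takes at most four values. By Cauchy--Schwarz there are at most $4\sum_kN_k^2$ such pairs. So an event $E$ contributes at most
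\[8\eta^{-1}\big(R_n([-\eta,\eta])+\PP(E)\big)\]
to $D_n([y,y+1])$. Take $\eta=1$ for the first claim. For the second, let $n\to\infty$ and then $\eta\to0$, using \eqref{H}.
\end{proof}

\subsection{Roots of unity and the zeros of the zeta function}

\begin{lem}\label{lem:zeta}
Let $\nu_n$ be cyclotomic measures of mass at most $n^2$ such that $\widetilde\nu_n\to\delta_0+r(x)\dd x$ vaguely, where $r$ satisfies \eqref{eq:Flow}. Then \eqref{eq:zeros} holds.
\end{lem}

\begin{proof}
Put $a_n=\widetilde\nu_n(\{0\})$, $b_n=\nu_n(\T)/n^2\le1$, and
\[F_n(t)=\widetilde\nu_n(\Lambda_t)-a_n-b_nt .\]
We have $a_n\le2$ for large $n$. Positivity of $\nu_n$ gives $\widetilde\nu_n(\Lambda_t)\ge a_n$. Positivity of $\widehat\nu_n$ and \eqref{eq:unfold} give $\widetilde\nu_n(\Lambda_t)\ge b_nt$. Therefore
\begin{equation}\label{eq:neg}
F_n(t)\ge-\min(t,2).
\end{equation}

We now compute the Mellin transform of $F_n$. For $u>0$, with fractional part $\{u\}$, let
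\[\psi(u)=\sum_{v\ne0}\Lambda_u(v)-u=-1+\frac{\{u\}(1-\{u\})}{u}.\]
This function is bounded, and equals $-u$ on $(0,1]$. For $\re s>1$, termwise integration gives
\[\int_1^\infty\psi(u)u^{-s-1}\dd u=\frac{2\zeta(s)}{s(s+1)}-\frac1{s-1},\]
and this extends analytically to $\re s>0$. Adding the integral over $(0,1)$, we find that $\int_0^\infty\psi(u)u^{-s-1}\dd u=2\zeta(s)/(s(s+1))$ for $0<\re s<1$.

Let $w_n(q)\ge0$ be the mass that $\nu_n$ gives to each point of order $q$. M\"obius inversion gives
\[F_n(t)=\frac1n\sum_qw_n(q)\sum_{k\mid q}\mu(q/k)\,\psi(kt/n).\]
Hence, for $0<\re s<1$,
\begin{equation}\label{eq:mellin}
\int_0^\infty F_n(t)t^{-s-1}\dd t=\frac{2\zeta(s)}{s(s+1)\,n^{1+s}}\sum_qw_n(q)\,q^s\prod_{p\mid q}(1-p^{-s}).
\end{equation}
This vanishes at the zeros of $\zeta$, and it remains to let $n\to\infty$.

For real $\sigma\in(0,1)$ we have $\zeta(\sigma)<0$, so \eqref{eq:mellin} is non-positive at $s=\sigma$. The integral of the positive part of $F_n$ is thus at most that of its negative part, and \eqref{eq:neg} yields
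\begin{equation}\label{eq:tight}
\int_0^\infty|F_n(t)|t^{-\sigma-1}\dd t\le2\int_0^\infty\min(t,2)t^{-\sigma-1}\dd t=:C_\sigma<\infty .
\end{equation}
Pass to a subsequence along which $a_n\to a$ and $b_n\to b\le1$. Then $F_n(t)$ tends to $F(t)+(1-a)+(1-b)t$, pointwise and locally boundedly, and by Fatou's lemma the limit satisfies \eqref{eq:tight}. Since $F(0+)=0$, integrability at $0$ forces $a=1$. By \eqref{eq:Flow}, integrability at infinity forces $b=1$. So $F_n\to F$.

Finally, choose $0<\sigma_1<\re\rho<\sigma_2<1$. For $B>1$, the integral of $|F_n(t)t^{-\rho-1}|$ outside $[1/B,B]$ is at most $C_{\sigma_1}B^{\sigma_1-\re\rho}+C_{\sigma_2}B^{\re\rho-\sigma_2}$. This tends to $0$ as $B\to\infty$, uniformly in $n$, so we can pass to the limit in \eqref{eq:mellin} at $s=\rho$.
\end{proof}

\begin{prop}\label{prop:small}
If $\kappa(g)/n\to0$ in probability, then \eqref{eq:zeros} holds.
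\end{prop}

\begin{proof}
Choose positive $\varepsilon_n\to0$ such that $\PP(\kappa(g)>\varepsilon_nn)\to0$. By Lemma~\ref{lem:boxes}, this event has a vanishing contribution to $D_n$. By Proposition~\ref{prop:split}, the absolutely continuous part contributed by the other components has a density $u_n\ge0$ whose frequencies lie in $[-\omega_n,\omega_n]$, with $\omega_n=C\varepsilon_n$.

Let $K$ be a Schwartz function with $\widehat K=1$ on $[-1,1]$. Then $u_n$ equals its convolution with $\omega_nK(\omega_n\,\cdot)$. Its integrals over unit intervals are bounded by Lemma~\ref{lem:boxes}, so $\sup|u_n'|=O(\omega_n)$. For each $\eta>0$ we deduce, uniformly on compact sets,
\[u_n\le\frac{R_n([-\eta,\eta])}{2\eta}+o(1).\]
By \eqref{H}, $u_n\to0$ locally uniformly. So the atomic part of $D_n$ converges to $\delta_0+r(x)\dd x$. It is the unfolding of a cyclotomic measure by Proposition~\ref{prop:split}, and Lemma~\ref{lem:zeta} applies.
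\end{proof}

\subsection{Long cycles of factors of bounded rank}

\begin{prop}\label{prop:bounded}
For each $n$, let $H_1,\dots,H_m$ be the $G_n$-conjugates of a factor, with $d(H_1)=d$ independent of $n$. Let $\ell$ be the length of a longest cycle $O$ of $g$ on these factors. Then $\ell/n\to0$ in probability.
\end{prop}

\begin{proof}
Assume that, along a subsequence, $\PP(\ell\ge\delta n)\ge\delta$ for some $\delta>0$. We may also assume that $n/m$ has a limit $\gamma\le1/\delta$.

\emph{Step 1: for every $\eta\in(0,1/2)$, we have $\PP(\ell\ge\eta n,\ m-\ell\ge\eta n)\to0$.}
Fix a component on which this event holds, and let $T'$ be the product of the tori $T_{O'}$ over the other cycles $O'$ on $H_1,\dots,H_m$.

The algebra $\mathfrak t_O$ contains an element $Y$ with a non-zero projection on each of the $\ell$ factors of $O$. Split $\C^n$ into irreducible representations of the product of these factors. On a summand where $k$ factors act non-trivially, the spectrum of $Y/i$ is a sumset of $k$ sets of at least two real numbers, so it has at least $k+1$ elements. The numbers $k$ add up to at least $\ell$. Hence every weight of $T_O$ has multiplicity at most $n-\ell\le(1-\eta)n$. In the same way, every weight of $T'$ has multiplicity at most $(1-\eta)n$.

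We can therefore group the weights of $T_O$ into two classes, each of total multiplicity at least $\eta n/2$, and do the same for $T'$. This sorts the indices into a table $(n_{00},n_{01},n_{10},n_{11})$, in which we may suppose $n_{00}\ge n/4$. Either $n_{11}\ge\eta n/4$, or both $n_{01}$ and $n_{10}$ are at least $\eta n/4$. So for at least $\eta^2n^2/16$ pairs, $\lambda_i-\lambda_j$ is non-trivial on both $T_O$ and $T'$.

For such a pair, \eqref{eq:angles} and Lemma~\ref{lem:char} write $\theta_i-\theta_j$ as a sum of independent terms, two of which have a density at least $c_d>0$ on a set of measure $3/4$. Its density is then at least $c_d^2/2$ everywhere. Conditionally on our event, the pair correlation thus dominates $(\eta^2c_d^2/32)\dd x$. By \eqref{H}, the probability of the event tends to $0$.

\emph{Step 2: the limit of $R_n$ has an atom.}
Suppose $\ell\ge\delta n$. The element $g$ permutes the non-trivial isotypic components of $\C^n$ under the product of the factors of $O$. Take one cycle of components, of length $L$, with $k$ factors acting non-trivially on each. Since $g^{6\ell}$ acts on every factor of $O$ by an inner automorphism, $L$ divides $6\ell$. Since $g$ is transitive on $O$, we have $Lk\ge\ell$. The sum $V$ of the cycle satisfies
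\[n\ge\dim V\ge L2^k\ge\ell\,2^k/k\ge\delta n\,2^k/k .\]
Thus $k\le k_0(\delta)$, and $L=6\ell/j$ for an integer $j\le6k_0$. The eigenangles on $V$ are invariant under translation by $1/L$, and $L>1$ for large $n$. So at least $\delta n$ ordered pairs of distinct indices have difference exactly $1/L$.

By Step 1, with probability at least $\delta-o(1)$ we have $\ell\ge\delta n$ and $m-\ell=o(n)$. Then $n/L$ is within $o(1)$ of the finite set $\{j\gamma/6:\ 1\le j\le6k_0\}$. The limit of $R_n$ gives mass at least $\delta^2$ to this set, which contradicts \eqref{H}.
\end{proof}

\subsection{Factors of large rank}

\begin{prop}\label{prop:large}
Let $\varepsilon\in(0,1)$. Assume that $G_n$ has a factor $H$ with $m$ conjugates, such that $d=d(H)\to\infty$ and $md\ge\varepsilon n$. Then $(G_n)$ is asymptotically classical.
\end{prop}

\begin{proof}
We use Proposition~\ref{prop:strands}, and denote by $\E_x$ the expectation given $x$. For $\eta>0$ let $f_\eta(y)=2\eta/(\eta^2+4\pi^2y^2)$, so that $\widehat f_\eta(\omega)=\mathrm e^{-\eta|\omega|}$. By Lemma~\ref{lem:boxes} and \eqref{H},
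\begin{equation}\label{eq:rep}
\lim_{\eta\to0}\ \limsup_{n\to\infty}R_n(f_\eta)=0 .
\end{equation}
Define a scalar product on signed measures by
\[\langle X,Y\rangle=\frac1{n^2}\sum_k\mathrm e^{-\eta|k|/n}\widehat X(k)\overline{\widehat Y(k)} .\]
For multisets, \eqref{eq:unfold} shows that this equals $\frac1n\sum_{\theta\in X,\,\theta'\in Y,\,v\in\Z}f_\eta(n(\theta-\theta'+v))$. So if the spectrum is split into parts, the scalar products between distinct parts are non-negative, and their sum has mean at most $R_n(f_\eta)$.

\emph{Step 1: one of the $Y_O$ contains almost all the spectrum.}
Let $P,P'$ run over the cycles and the symbol $0$, and put $y_P=|Y_P|/n$. Let $\Delta_P$ be $\E_xY_P$ minus the uniform measure of the same mass. By conditional independence, for $P\ne P'$,
\[\E_x\langle Y_P,Y_{P'}\rangle=y_Py_{P'}+\langle\Delta_P,\Delta_{P'}\rangle .\]
By \eqref{eq:strand} and Lemma~\ref{lem:classical}, a strand of period $L$ contributes at most $L\sqrt{2d}/n$ to $\|\Delta_O\|$. Hence $\sum_O\|\Delta_O\|\le Cd^{-1/2}$. Moreover $\E\|\Delta_0\|^2\le\E\|Y_0\|^2\le D_n(f_\eta)=O_\eta(1)$. Summing over $P\ne P'$, we obtain
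\[\E\Big(1-\sum_Py_P^2\Big)\le R_n(f_\eta)+O_\eta(d^{-1/2}).\]
By \eqref{eq:rep}, $\max_Py_P\to1$ in probability. The strands have at least $m(d-2)$ points in total, so $y_0\le1-\varepsilon/2$ for large $n$. Hence $\max_Oy_O\to1$ in probability.

\emph{Step 2: this $Y_O$ is a single strand.}
Suppose that $y_O>1/2$ and that $Y_O$ contains two strands $X,X'$, with period $L$ and phases $b,b'$. This event and these data depend only on $x$. By (a), the number $a=Ld/n$ lies in $[\varepsilon/2,1]$.

Consider first the event that $X$ and $X'$ are built on $U$ and $\overline U$, with $U$ uniform on $SU(d)$. By \eqref{eq:strand} and Lemma~\ref{lem:classical},
\[\E_x\langle X,X'\rangle=a^2+\frac{L^2}{n^2}\sum_{j\ne0,\ d\mid2j}\mathrm e^{-\eta a|j|/d}\,O(d)=a^2+O_{\eta,\varepsilon}(1/d).\]
By \eqref{eq:rep}, this event has probability $o(1)$.

Now let $E$ be the event that they are built on the same matrix. Write $b/b'=e(y/d)$ with $|y|\le d/2$. Then
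\[\E_x\langle X,X'\rangle=a^2+\frac{a^2}{d^2}\sum_{j\in\Z}\mathrm e^{-\eta a|j|/d}\big(d-(d-|j|)_+\big)\,e(jy/d)+O_{\eta,\varepsilon}(1/d).\]
By Poisson summation, the term $d$ contributes $a^2\sum_vf_{\eta a}(y+vd)$. In the other term, dropping the exponential weight costs at most $a^2\eta$ and leaves a Fej\'er kernel. Since
\[1-\Big(\frac{\sin\pi y}{d\sin(\pi y/d)}\Big)^2\ge c\min(y^2,1),\]
we get
\[\E_x\langle X,X'\rangle\ge a^2\big(f_{\eta a}(y)+c\min(y^2,1)-\eta\big)-O_{\eta,\varepsilon}(1/d).\]
The second term and \eqref{eq:rep} show that $\E(\mathbf 1_E\min(y^2,1))\to0$. So for fixed $\eta$ we have $2\pi|y|\le\eta a$ on $E$, outside an event of probability $o(1)$, and then $f_{\eta a}(y)\ge1/\eta$. The first term and \eqref{eq:rep} now give $\PP(E)\to0$.

\emph{Step 3: choice of the block.}
By (b), with probability $1-o(1)$ the element $g$ cyclically permutes $(1-o(1))n/d$ classical blocks of dimension $d$. There are at most $n/d$ such blocks, since they are orthogonal. By averaging, one of them belongs to this cycle with probability $1-o(1)$.
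\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
The sequence $(G_n)$ is asymptotically classical if and only if
\[\inf_W\Big(\frac1{\dim W}+1-\frac{\dim W}{n}\,\E L_W(g)\Big)\longrightarrow0,\]
the infimum being over classical blocks. If this fails, we restrict ourselves to a subsequence along which this quantity is bounded away from $0$. By Proposition~\ref{prop:small}, it suffices to show that $\kappa(g)/n\to0$ in probability along it.

Otherwise $\PP(\kappa(g)\ge\varepsilon n)\ge\varepsilon$ along a further subsequence, for some $\varepsilon\in(0,1)$. A cycle with $\ell_Od_O\ge\varepsilon n$ lies in a conjugacy class of $m$ factors with $md\ge\varepsilon n$. By \eqref{eq:sumd} there are at most $1/\varepsilon$ such classes, so one of them contains such a cycle with probability at least $\varepsilon^2$. Extracting once more, $d$ is constant or tends to infinity. The first case is excluded by Proposition~\ref{prop:bounded}, and the second by Proposition~\ref{prop:large}.
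\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\underline{(i)$\Rightarrow$(ii)}. For $0<\re s<1$ we have
\begin{equation}\label{eq:J}
J(s):=\int_0^\infty\sinc^2(x)\,x^{-s}\dd x=\frac{(2\pi)^s}{\pi}\,\Gamma(-1-s)\sin\frac{\pi s}2\ne0 .
\end{equation}
For $r=1-\sinc^2$, Fubini's theorem gives $\int_0^\infty F(t)t^{-s-1}\dd t=-2J(s)/(s(s+1))$. Since $\zeta$ has a zero in the critical strip, \eqref{eq:zeros} fails, and Theorem~\ref{thm:dich} gives (ii).

\underline{(ii)$\Rightarrow$(iii)}. Let $d=\dim W_n$ and $L=L_{W_n}(g)$. A factor has at most two classical blocks. So if the factor of $W_n$ has $m$ conjugates, then $L\le2m$, and Proposition~\ref{prop:strands} applies with $\varepsilon=1/3$. The cycle of $W_n$ gives a strand with $Ld'$ points, and $Ld'/n\to1$ in probability. Its contribution to $\xi_n(z)$ is
\[\prod_{w\text{ free}}\frac{e(L\alpha+Lz/n)-bw}{e(L\alpha)-bw}.\]
Given $x$, this function is distributed as $\xi^U(zLd'/n)$, so it converges to $\xi_\infty$ by \eqref{eq:xiU}.

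Let $k$ be the number of remaining eigenangles, so that $\E k=o(n)$. They contribute
\[\prod_j\big(1+n(e(z/n)-1)w_j\big),\qquad w_j=\frac{1+i\cot\pi(\theta_j-\alpha)}{2n}.\]
Given $g$, and if $k\ge1$, the variable $\frac1k\sum_j\cot\pi(\theta_j-\alpha)$ is standard Cauchy. This is Boole's identity: the rational function $\frac1k\sum_j\frac{1+ze(\theta_j)}{1-ze(\theta_j)}$ maps the disc to the right half-plane, the circle to the imaginary axis, and $0$ to $1$. Hence $\sum_jw_j\to0$ in probability. Moreover $\E\sum_j\min(|w_j|^2,1)=O(\E k/n)$, so $\sum_j|w_j|^2\to0$ in probability. Taking logarithms, the product tends to $1$ locally uniformly in probability.

\underline{(iii)$\Rightarrow$(iv)}. The zeros of $\xi_n$ form $\mathcal X_n$, so this follows from Hurwitz's theorem and the continuous mapping theorem.

\underline{(iv)$\Rightarrow$(i) under uniform integrability}. For $\phi,f$ continuous with compact support and $n$ large, averaging over $\alpha$ gives
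\begin{equation}\label{eq:pairs}
\E\sum_{y\ne y'}\phi(y)f(y-y')=R_n(f)\int_\R\phi,
\end{equation}
where the sum is over ordered pairs of points of $\mathcal X_n$ with distinct labels. This sum converges in law to its analogue for the sine process. It is dominated by a multiple of the squared number of points in a bounded interval, which is uniformly integrable by stationarity. So the expectations converge.
\end{proof}

\section{Consequences for primitive groups and $L$-functions}\label{sec:cons}

A subgroup of $U(n)$ is \textbf{primitive} if it is irreducible and does not permute the summands of any non-trivial direct sum decomposition of $\C^n$. This holds in particular when its identity component is irreducible.

\begin{cor}\label{cor:prim}
Primitive groups $G_n$ satisfy Montgomery's law if and only if, for all large $n$, $G_n$ has a normal subgroup conjugate to $SU(n)$, $SO(n)$ or $USp(n)$.
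\end{cor}

\begin{proof}
If the law holds, Theorem~\ref{thm:main} provides a classical block, which equals $\C^n$ by primitivity. Its factor is then the only one, hence is normal. Conversely, conditionally on its coset modulo this subgroup, $g$ is a scalar multiple of a classical matrix. So $\E|\tr g^k|^2=\min(|k|,n)+O(1)$ for $k\ne0$ by Lemma~\ref{lem:classical}. For smooth $f$ with compact support, \eqref{eq:unfold} gives
\[D_n(f)\to\widehat f(0)+\int_\R\widehat f(\omega)\min(|\omega|,1)\dd\omega=f(0)+\int_\R f\cdot(1-\sinc^2).\qedhere\]
\end{proof}

Now let $\mathcal F_n$ be a lisse $\ell$-adic sheaf of rank $n$, pure of weight $0$, on a smooth geometrically connected variety over a finite field. Assume that its arithmetic monodromy is contained in its geometric monodromy group $\mathcal G_n$. Deligne's theorem \cite[Theorem 9.2.6]{KS} states that the Frobenius classes at the points over the extension of degree $k$ equidistribute, as $k\to\infty$, for Haar measure on a maximal compact subgroup $G_n$ of $\mathcal G_n$. Thus $R_n$ is the limit, as $k\to\infty$, of the pair correlation of the zeros averaged over the family. Theorem~\ref{thm:main} and Corollary~\ref{cor:prim} then show that large monodromy, which is the hypothesis in \cite{KS}, is also necessary.

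\begin{cor}
If these families satisfy Montgomery's law on average when $k\to\infty$ and then $n\to\infty$, then $(G_n)$ is asymptotically classical. If moreover $\mathcal G_n^0$ acts irreducibly, it is $SL_n$, $SO_n$ or $Sp_n$ for all large $n$.
\end{cor}

Theorem~\ref{thm:dich} also rules out the two other classes of Dyson.

\begin{cor}
No sequence of closed subgroups $G_n\subset U(n)$ has the limiting pair correlation of the Gaussian Orthogonal Ensemble or of the Gaussian Symplectic Ensemble.
\end{cor}

\begin{proof}
Both densities $r$ vanish at $0$. Let $b$ be the Fourier transform of $1-r$. It is even, and for $\omega\ge0$ it is given by \cite{Meh}
\begin{align*}
b_{\rm GOE}(\omega)&=\big(1-2\omega+\omega\log(2\omega+1)\big)\mathbf 1_{\omega\le1}+\Big(\omega\log\frac{2\omega+1}{2\omega-1}-1\Big)\mathbf 1_{\omega>1},\\
b_{\rm GSE}(\omega)&=\Big(1-\frac\omega2+\frac\omega4\log|1-\omega|\Big)\mathbf 1_{\omega\le2}.
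\end{align*}
By Parseval's formula, $F(t)=-\int_\R t\sinc^2(t\omega)b(\omega)\dd\omega$, which tends to $-1$ as $t\to\infty$.

If $(G_n)$ were asymptotically classical, then (iv), \eqref{eq:pairs} and Fatou's lemma would give $r\ge1-\sinc^2$. As $\int\Lambda_t\cdot(r-1+\sinc^2)\to0$, equality would follow, which is false. So \eqref{eq:zeros} holds. By Fubini's theorem its left side is $-2J(\rho)\int_0^\infty b(\omega)\omega^{\rho-1}\dd\omega$. By \eqref{eq:J} and Hardy's theorem on the zeros of the critical line, $\int_\R\varphi(v)\mathrm e^{i\gamma v}\dd v$ vanishes for arbitrarily large $\gamma$, where $\varphi(v)=b(\mathrm e^v)\mathrm e^{v/2}$.

In the orthogonal case, $\varphi$ is $C^2$, smooth away from $0$ with integrable derivatives, and $\varphi'''$ jumps at $0$. So the integral is asymptotic to a non-zero multiple of $\gamma^{-4}$. In the symplectic case, $\varphi$ is a smooth truncation of $\frac14\log|v|$ plus an absolutely continuous function with integrable derivative. So the integral is asymptotic to $-\pi/(4\gamma)$. Both cases give a contradiction.
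\end{proof}

\section{More general measures}\label{sec:more}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:dich} use only two properties of the law of $g$:
\begin{itemize}
\item it is invariant under multiplication by $G^0$, which gives \eqref{eq:weyl} and the decomposition $g=xh$;
\item its image in $G/G^0$ is invariant under the $u$-th power map for $u$ prime to $|G/G^0|$, which is used in Proposition~\ref{prop:split}.
\end{itemize}
Both theorems therefore hold for all such laws. A permutation is conjugate to its $u$-th power when $u$ is prime to its order. Hence every central measure on $\mathfrak S_n$ qualifies, as does its modification on $S^1\wr\mathfrak S_n$ by independent uniform entries, and this covers the models of \cite{Bah}. Lemma~\ref{lem:zeta} even applies when there is no group.

\begin{cor}
Montgomery's law fails for every sequence, of size $n\to\infty$, of:
\begin{enumerate}[label=(\roman*)]
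\item uniform elements of finite subgroups of $U(n)$;
\item permutation matrices, or their modifications by independent uniform entries on the unit circle, under arbitrary laws on $\mathfrak S_n$;
\item products of cyclotomic polynomials, deterministic or random;
\item numerators of zeta functions of supersingular curves over finite fields.
\end{enumerate}
In (iii) and (iv), $n$ is the degree and the $2\pi\theta_j$ are the arguments of the roots.
\end{cor}

\begin{proof}
In (ii), conjugating by a uniform permutation makes the law central without changing the spectrum. In (i) and (ii) the groups have no factor, so they are not asymptotically classical.

In (iii) and (iv), the ratios of the roots are roots of unity, and their multiset is stable under the absolute Galois group of $\Q$ because the polynomial has rational coefficients. So $\E\sum_{i,j}\delta_{\theta_i-\theta_j}$ is cyclotomic; in (iii) its support is finite since there are finitely many such polynomials of degree $n$. If Montgomery's law held, Lemma~\ref{lem:zeta} would give \eqref{eq:zeros} for $r=1-\sinc^2$, which contradicts \eqref{eq:J}.
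\end{proof}

\end{document}
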